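\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[left=3cm, right=3cm, bottom=3.4cm]{geometry}
\usepackage[colorlinks=true, linkcolor=black, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\d}{{\rm d}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title[Stability of the honeycomb]{An elementary proof of the stability of the honeycomb\\ for almost equal areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
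We give a short proof of the theorem of Nobili and Novaga that hexagonal tilings have least perimeter among lattice tilings of the plane with almost equal areas. The argument needs neither existence nor regularity of minimizers. It does not assume Hales' honeycomb theorem, whose periodic form is obtained along the way. It also gives an explicit range of admissible areas.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The honeycomb problem asks for the shortest way of dividing the plane into cells of unit area. Regular hexagons were shown to be optimal by L.~Fejes T\'oth \cite{FT43} among convex cells, and by T.~C.~Hales \cite{Hales} in general. Quantitative versions are given in \cite{CM,CDM}.

\medskip

We are concerned with periodic tilings whose cells have different areas. Given $N\in\N$ and $\vec v=(v_1,\dots,v_N)$ with $v_i>0$ and $\sum_iv_i=N$, set
\begin{equation}\label{eq:problem}
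\mathcal I(\vec v)\coloneqq\inf_G\inf_D\inf\Big\{\frac12\sum_i\Per(E_i)\colon (E_i)\text{ is a Borel partition of }D,\ |E_i|=v_i\Big\},
\end{equation}
where $G$ ranges over the lattices of $\R^2$ with volume $N$ and $D$ over their fundamental domains. This problem was studied by F.~Nobili and M.~Novaga \cite{NN}; see also \cite{NNP} for two cells. Their stability theorem \cite[Theorem 5.3]{NN} asserts that, for some $\delta(N)>0$,
\begin{equation}\label{eq:NN}
\max_i|v_i-1|<\delta(N)\qquad\Longrightarrow\qquad\mathcal I(\vec v)=\frac N2\Per(H),
\end{equation}
where $H$ is the regular hexagon of unit area, and that stretched hexagons attain the infimum.

The proof in \cite{NN} constructs minimizers by concentration compactness and shows that they are locally finite and regular. It identifies their limit as $v_i\to1$ through Hales' theorem and its equality case. After a surgery which upgrades $L^1$ convergence to Hausdorff convergence, it concludes by the local minimality theorem for networks of \cite{PP}. No value of $\delta(N)$ results.

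\medskip

In Theorem \ref{thm:main} we prove \eqref{eq:NN}, with $\delta(N)=3\cdot10^{-4}/N$, without any of these tools. The hypothesis is an open condition, so it is enough to treat polygonal competitors. Given one, we erase its edges as long as this lowers a penalized length, after which the edges are short (Lemma \ref{lem:reduction}). For a face with short edges, the Cauchy--Schwarz inequality gives a sharp hexagonal isoperimetric inequality, with a definite gain if the number of edges is not six (Proposition \ref{prop:face}). Euler's formula then forces all the faces to be hexagons, and for hexagonal networks the lower bound is linear algebra (Lemma \ref{lem:hexagonal}). The outside results we use are the isoperimetric inequalities for sets and for polygons, the topology and flat geometry of the torus, and the density of polygonal partitions.

\medskip

Several ingredients have earlier sources. Combining the polygonal isoperimetric inequality with Euler's formula is Fejes T\'oth's method. The penalized length, the erasing of edges, the signed areas between edges and chords, and the form of the inequality for a face are all due to Hales \cite[Remarks 2.5--2.7, Theorem 4]{Hales}. A gain for non-hexagonal faces of area at most one was obtained by Caroccia, DeMason and Maggi \cite{CDM}, by refining Hales' estimates. Lemma \ref{lem:hexagonal} is a periodic version of the calibration of Steiner networks (see \cite{GP,PP}, and \cite[Proposition 4.3]{AGB} for one face per period). The integral estimates of Lemma \ref{lem:chord} are in the spirit of \cite{Lax}.

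What appears to be new is the use made of the erasing. Hales draws from it a lower bound on the areas of the faces. He then has to truncate the signed areas, and his inequality requires a long case analysis. We keep instead the \emph{upper bound on the lengths of the edges}. Its constant matches that of Lemma \ref{lem:chord} exactly, so that no truncation is needed and the sharp inequality follows by completing a square.

\section{Notation and preliminary definitions}

\subsection{Lattices and networks}
Let $G\subset\R^2$ be a lattice, and let $d(G)$ be the area of $\R^2/G$. We call $(E_1,\dots,E_N)$ a \emph{$G$-tiling} if the $E_i$ are Borel sets whose translates $E_i+g$, $g\in G$, partition $\R^2$ up to null sets. The competitors in \eqref{eq:problem} are exactly the $G$-tilings with $|E_i|=v_i$. Their cells may be unbounded or disconnected.

Throughout the paper
\[
c\coloneqq12^{1/4},
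\]
so that $H$ has side $c/3$ and perimeter $2c$.

\begin{definition}[Network]
A \emph{network} is a $G$-invariant union $\Gamma$ of closed segments, finitely many modulo $G$, such that all the components of $\R^2\setminus\Gamma$ are bounded. These components are its \emph{faces}. We write $\LL(\Gamma)$ for the length of $\Gamma/G$, and we set
\[
\alpha_F\coloneqq\min\{1,|F|\},\qquad J(\Gamma)\coloneqq\LL(\Gamma)-c\sum_F\alpha_F .
\]
Sums over faces always contain one face from each $G$-orbit.
\end{definition}

We subdivide the segments so that they meet only at endpoints. The \emph{vertices} of $\Gamma$ are the points where at least three segments meet. The \emph{edges} are the closures of the components of $\Gamma$ minus its vertices, so an edge is a polygonal line which need not be straight. An edge is \emph{self-adjacent} if it separates a face $F$ from a translate $F+g$ with $g\in G\setminus\{0\}$.

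\subsection{Perimeters and signed areas}
We denote by $\Per$ the classical perimeter, which satisfies $\Per(E)^2\ge4\pi|E|$ for bounded $E$. Set
\[
q_n\coloneqq\frac{n\tan(\pi/n)}{\sqrt{12}}\quad\text{for }n\ge3,\qquad q_2\coloneqq q_3 .
\]
The sequence $(q_n)_{n\ge3}$ is convex, because the tangent is convex on $(0,\pi/2)$. It decreases to $\pi/\sqrt{12}>0.9$, and
\begin{equation}\label{eq:q}
q_3=1.5,\qquad q_4>1.15,\qquad q_5>1.0486,\qquad q_6=1,\qquad q_7>0.973 .
\end{equation}

The signed area of a closed path is $\oint x\,\d y$. If finitely many closed polygonal paths have altogether $n\ge2$ sides, length $P$ and signed area $A$, then
\begin{equation}\label{eq:polygon}
P^2\ge4c^2q_nA .
\end{equation}
For one convex polygon this is the classical isoperimetric inequality for $n$-gons. To reduce to that case, translate the paths to a common vertex and concatenate them, and then reorder the sides so as to maximize $A$. Any three vertices cut the path into three arcs, and exchanging two of the arcs lowers $A$ by twice the signed area of the triangle they span. Hence no such triangle is negatively oriented, and the path is convex or lies on a line.

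\begin{lemma}\label{lem:chord}
Consider an oriented polygonal arc of length $\ell$, whose chord has length $s$. Let $a$ be the signed area enclosed by the arc followed by the reversed chord. Then
\[
12a^2\le\ell^2(\ell^2-s^2)\qquad\text{and}\qquad2\pi|a|\le\ell^2 .
\]
\end{lemma}
\begin{proof}
Parametrize the arc by arclength as $(x(t),y(t))$, $|t|\le\ell/2$. Choose the coordinates so that $y(\pm\ell/2)=0$ and $x(0)=0$. Then $a=\int xy'$, $|x(t)|\le|t|$ and $\int x'^2\ge s^2/\ell$. By Cauchy--Schwarz,
\[
a^2\le\int x^2\int y'^2\le\frac{\ell^3}{12}\Big(\ell-\frac{s^2}{\ell}\Big).
\]
The second bound is Dido's inequality. It follows from Wirtinger's inequality, since $|a|=|\int yx'|\le\frac\ell\pi\|y'\|_2\|x'\|_2\le\frac{\ell^2}{2\pi}$.
\end{proof}

\section{Periodic networks}

\subsection{Reduced networks}
We first dispose of the long edges.

\begin{lemma}\label{lem:reduction}
Every network $\Gamma_0$ contains a network $\Gamma$ with $J(\Gamma)\le J(\Gamma_0)$ and the following properties:
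\begin{itemize}
\item[{\rm i)}] every edge joins two distinct vertices and separates two distinct faces;
\item[{\rm ii)}] every edge of a face $F$ is self-adjacent or has length at most $c\,\alpha_F$.
\end{itemize}
We call a network with these properties \emph{reduced}.
\end{lemma}
\begin{proof}
Let $\Gamma$ minimize $J$ among the finitely many networks made of segments of $\Gamma_0$. No segment of $\Gamma$ has the same face on both sides, since erasing its orbit would lower $J$. In particular $\Gamma$ has no free ends. Each edge runs between two fixed faces, so it is bounded.

Let $e$ be an edge of length $\ell_e$ between $F$ and a face $F'\notin F+G$. Erasing the orbit of $e$ merges $F+g$ with $F'+g$ for each $g\in G$ and affects no other face, so the faces stay bounded. By minimality,
\[
\ell_e\le c\big(\alpha_F+\alpha_{F'}-\min\{1,|F|+|F'|\}\big)\le c\,\alpha_F ,
\]
which is ii).

Suppose finally that an edge $e$ is a closed curve, and let $F$ be the face on its inner side. The face on the outer side has a strictly larger convex hull, so it is not a translate of $F$. Then ii) gives $4\pi\alpha_F\le\ell_e^2\le c^2\alpha_F^2$, which is impossible because $c^2<4\pi$.
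\end{proof}

\subsection{An inequality for a single face}
Let $F$ be a face of a reduced network, possibly with holes, and let $n_F\ge2$ be the number of its edges. Orient each edge $e$ of $F$ so that $F$ lies on its left, and let $\ell_e,s_e,a_e$ be as in Lemma \ref{lem:chord}. Set
\[
T_F\coloneqq\sum_{e\subset\partial F}a_e,\qquad\Delta_F\coloneqq\frac{\Per(F)}c+T_F-2\alpha_F .
\]
Modulo $G$, each edge occurs twice among the faces, with opposite orientations. Thus $\sum_FT_F=0$ and
\begin{equation}\label{eq:sum}
\sum_F\Delta_F=\frac2c\,J(\Gamma).
\end{equation}

\begin{proposition}\label{prop:face}
Let $\Gamma$ be a reduced network with $\LL(\Gamma)\le c\,d(G)$. Then every face satisfies
\[
\Delta_F\ge\begin{cases}0.0435\,(6-n_F)&\text{if }n_F\le5,\\ 0.0432\,(6-n_F)&\text{if }n_F\ge6.\end{cases}
\]
\end{proposition}
\begin{proof}
We drop the subscript $F$ and write
\[
L\coloneqq\Per(F)=c\sqrt\alpha\,m,\qquad T=\alpha t,\qquad w\coloneqq m+t-2 .
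\]
The isoperimetric inequality gives $m\ge2\sqrt\pi/c>1.9$, and by definition
\begin{equation}\label{eq:Delta}
\Delta=\alpha w+(1-\sqrt\alpha)\,\frac Lc .
\end{equation}

\noindent{\sc Step 1: The basic estimate}. If $e$ separates $F$ from $F+g$, then $e-g$ is another edge of $F$, with the opposite orientation. So the self-adjacent edges cancel in pairs in $T$. Every other edge has $\ell_e\le c\alpha$. Since $c^4=12$, Lemma \ref{lem:chord} gives for such an edge
\begin{equation}\label{eq:edge}
s_e^2+\Big(\frac{c\,a_e}\alpha\Big)^2\le\ell_e^2,\qquad|a_e|\le\frac{c\,\alpha}{2\pi}\,\ell_e .
\end{equation}
Attach to each of these edges the vector $(s_e,ca_e/\alpha)$, and to each self-adjacent edge the vector $(s_e,0)$. The sum of all the vectors is $(P,ct)$, where $P\coloneqq\sum_es_e$. The triangle inequality yields
\[
L^2\ge P^2+c^2t^2 .
\]
The chords form closed polygonal paths with $n$ sides in total and signed area $|F|-T\ge\alpha(1-t)$. By \eqref{eq:polygon}, $P^2\ge4c^2q\,\alpha(1-t)$ for every $q\in(0,q_n]$. Dividing by $c^2\alpha$ and using $\alpha\le1$, we find
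\[
m^2\ge4q(1-t)+t^2=(2q-t)^2+4q(1-q).
\]
Since $(2q-t)^2\ge2m(2q-t)-m^2$, this implies
\begin{equation}\label{eq:key}
w\ge2(q-1)\Big(1-\frac qm\Big)\qquad\text{for every }q\in(0,q_n].
\end{equation}

\noindent{\sc Step 2: At least six edges}. By \eqref{eq:Delta}, it suffices to prove that $w\ge0.0432\,(6-n)$. For $n=6$ this is \eqref{eq:key} with $q=1$. For $n\ge7$ we may assume $w<0$. Summing the second bound in \eqref{eq:edge} gives $|t|\le\frac{c^2}{2\pi}m\le\frac59m$, so $m+t<2$ forces $m<9/2$. Hence $q_n/m>1/5$. By \eqref{eq:key} and the convexity of $(q_n)$,
\[
w\ge-\tfrac85(1-q_n)\ge-\tfrac85(1-q_7)(n-6)\ge-0.0432\,(n-6).
\]

\noindent{\sc Step 3: At most five edges}. Put $k\coloneqq0.0435\,(6-n)<1/4$. We use \eqref{eq:key} with $m>1.9$, taking $q=1.0486$ if $n=5$, $q=1.15$ if $n=4$ and $q=1.5$ if $n\le3$, as \eqref{eq:q} allows. We obtain $w>0.0435$, $w>0.11$ and $w>0.21$ respectively. In every case $w\ge k$.

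We claim that $L\ge1$. If no edge of $F$ is self-adjacent, then $4\pi\alpha\le L^2\le5c\alpha L$, so $L\ge4\pi/(5c)>1$. Otherwise $\overline F$ contains two points differing by some $g\in G\setminus\{0\}$, and $L\ge2\diam F\ge2|g|$. The lines parallel to $g$ project to closed geodesics, which fibre $\R^2/G$ over a circle of length at least $d(G)/|g|$. Each of them meets $\Gamma/G$, because the faces are bounded. Therefore $d(G)/|g|\le\LL(\Gamma)\le c\,d(G)$, and $L\ge2/c>1$.

Finally, $c<2$ and $1-\sqrt\alpha\ge(1-\alpha)/2$, so \eqref{eq:Delta} gives $\Delta\ge\alpha k+(1-\alpha)/4\ge k$.
\end{proof}

\subsection{Hexagonal networks}
The next bound does not involve the areas of the individual faces.

\begin{lemma}\label{lem:hexagonal}
Let $\Gamma$ be a reduced network with $M$ faces modulo $G$. Assume that every vertex has degree three and that every face is a disc with six edges. Then
\[
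\LL(\Gamma)\ge c\sqrt{M\,d(G)} .
\]
\end{lemma}
\begin{proof}
Replace each face of $\Gamma/G$ by a copy of $H$, keeping the same gluings. The angles at each vertex add up to $2\pi$. We thus obtain a flat torus $\R^2/G'$ with $d(G')=M$, whose tiling lifts to the regular honeycomb $\Gamma'$. The resulting homeomorphism $\R^2/G'\to\R^2/G$ lifts to a map $h$ of $\R^2$ which carries the edges of $\Gamma'$ to those of $\Gamma$. We can write
\[
h(x)=Ax+u(x),
\]
where $A$ is linear with $AG'=G$, and $u$ is $G'$-periodic. After an orthogonal transformation of $\Gamma$, we may assume that $A$ is symmetric and positive definite. Then $\det A=d(G)/M$.

Let $[p,p']$ be an edge of $\Gamma'$, with $p'-p=\frac c3\tau$ and $|\tau|=1$. Its image has length at least
\[
\big(h(p')-h(p)\big)\cdot\tau=\frac c3\,A\tau\cdot\tau+\big(u(p')-u(p)\big)\cdot\tau .
\]
We sum over the edges modulo $G'$. The terms containing $u$ cancel, because the three unit vectors leaving a vertex of $\Gamma'$ add up to zero. There are $M$ edges in each of three directions $\tau_1,\tau_2,\tau_3$, and $\sum_jA\tau_j\cdot\tau_j=\frac32\tr A$. Hence
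\[
\LL(\Gamma)\ge cM\,\frac{\tr A}2\ge cM\sqrt{\det A}=c\sqrt{M\,d(G)} .\qedhere
\]
\end{proof}

\section{Stability of the honeycomb}

We recall the competitor of \cite[Section 5.2]{NN}. Place $H$ with two sides horizontal. For $v>1/3$, let $H(v)$ be obtained by adding $\sqrt3(v-1)/c$ to the length of these two sides. Then
\[
|H(v)|=v,\qquad\Per(H(v))=c\,(1+v).
\]
The translates of $H(v)$ by multiples of $(0,c/\sqrt3)$ fill a column bounded by two zigzag lines, whose shape does not depend on $v$. Given $v_i>1/3$ with $\sum_iv_i=N$, place the columns of $H(v_1),\dots,H(v_N)$ side by side. The added lengths sum to zero. Hence $(H(v_i))$ is a tiling for the same lattice as in the case of regular hexagons, namely the lattice $G_{\sf HC}$ generated by $(0,c/\sqrt3)$ and $N(c/2,c/\sqrt{12})$. Its fundamental domain is $D(\vec v)\coloneqq\bigcup_iH(v_i)$, and
\begin{equation}\label{eq:upper}
\frac12\sum_i\Per(H(v_i))=cN=\frac N2\Per(H).
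\end{equation}

\begin{theorem}\label{thm:main}
Let $\eta\coloneqq3\cdot10^{-4}$ and $N\in\N$. If $\vec v=(v_1,\dots,v_N)$ satisfies
\[
\sum_{i=1}^Nv_i=N,\qquad\sum_{i=1}^N|v_i-1|<\eta,
\]
then $\mathcal I(\vec v)=\frac N2\Per(H)$, and the infimum is attained by $G_{\sf HC}$, $D(\vec v)$, $(H(v_i))$. In particular, \eqref{eq:NN} holds with $\delta(N)=\eta/N$.
\end{theorem}

\begin{proof}
In view of \eqref{eq:upper}, only the lower bound needs proof. Since $\sum_i\min\{1,v_i\}=N-\frac12\sum_i|v_i-1|$, its failure would give a lattice $G$ with $d(G)=N$ and a $G$-tiling such that
\begin{equation}\label{eq:absurd}
\frac12\sum_i\Per(E_i)<cN,\qquad\sum_i\min\{1,|E_i|\}>N-\frac\eta2 .
\end{equation}

\noindent{\sc Step 1: Passing to a reduced network}. Both inequalities are strict. By Lemma \ref{lem:approx} below, we may therefore assume that each $E_i$ is a finite union of bounded polygons. The boundaries of the sets $E_i+g$ then form a network $\Gamma_0$ with $\LL(\Gamma_0)=\frac12\sum_i\Per(E_i)$. Each $E_i$ is, up to a null set, a union of faces, so that $\sum_F\alpha_F\ge\sum_i\min\{1,|E_i|\}$. By \eqref{eq:absurd} and Lemma \ref{lem:reduction}, there is a reduced network $\Gamma\subseteq\Gamma_0$ with
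\begin{equation}\label{eq:small}
\LL(\Gamma)<cN,\qquad J(\Gamma)<\frac{c\,\eta}2 .
\end{equation}

\noindent{\sc Step 2: All faces are hexagons}. Let $\Gamma/G$ have $\mathsf V$ vertices, $\mathsf E$ edges and $M$ faces. We have $3\mathsf V\le2\mathsf E=\sum_Fn_F$. Moreover, each face has Euler characteristic $\chi(F)\le1$, with equality only for discs. Euler's formula on the torus gives
\begin{equation}\label{eq:Euler}
M\ge\sum_F\chi(F)=\mathsf E-\mathsf V\ge\frac{\mathsf E}3=\frac16\sum_Fn_F .
\end{equation}
This means that
\[
S\coloneqq\sum_{n_F<6}(6-n_F)\ge\sum_{n_F>6}(n_F-6).
\]
By \eqref{eq:small}, \eqref{eq:sum} and Proposition \ref{prop:face},
\begin{equation}\label{eq:gap}
\eta>\frac2c\,J(\Gamma)=\sum_F\Delta_F\ge(0.0435-0.0432)\,S=\eta S .
\end{equation}
As $S$ is a non-negative integer, it vanishes, and so $n_F=6$ for every face. Equality then holds throughout \eqref{eq:Euler}. Thus all faces are discs and all vertices have degree three.

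\noindent{\sc Step 3: Conclusion}. Lemma \ref{lem:hexagonal} gives $\LL(\Gamma)\ge c\sqrt{MN}$. Since $\LL(\Gamma)<cN$, we must have $N\ge M+1$. But then, using $\alpha_F\le1$,
\[
\frac{J(\Gamma)}c\ge\sqrt{M(M+1)}-M\ge\sqrt2-1,
\]
which contradicts \eqref{eq:small}.
\end{proof}

It remains to justify the approximation in Step 1. It is the periodic form of a standard density theorem \cite{BCG} (see also \cite[Lemma 3.1]{Baldo}): a partition of an open parallelogram $Q$ into finitely many sets of finite perimeter is the $L^1$ limit of polygonal partitions, with convergence of the total perimeter in $Q$. We also use that the trace $BV(Q)\to L^1(\partial Q)$ is a bounded linear map, continuous under strict convergence \cite[Theorems 3.87 and 3.88]{AFP}.

\begin{lemma}\label{lem:approx}
Let $(E_i)$ be a $G$-tiling by sets of finite perimeter. Then there are $G$-tilings $(E_i^k)$, whose cells are finite unions of bounded polygons, such that
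\[
|E_i^k|\to|E_i|\quad\text{for all }i,\qquad\limsup_{k\to\infty}\sum_i\Per(E_i^k)\le\sum_i\Per(E_i).
\]
\end{lemma}
\begin{proof}
Let $Q$ be an open period parallelogram. After translating $Q$, we may assume that the grid $\partial Q+G$ carries no perimeter of any $E_i$. The sets $A_{i,g}\coloneqq(E_i+g)\cap Q$ form a countable partition of $Q$, with $\sum_{i,g}\Per(A_{i,g},Q)=\sum_i\Per(E_i)$.

Merging all but finitely many of these sets into one does not increase the total perimeter. The density theorem and a diagonal argument thus give polygonal partitions $(A^k_{i,g})$ of $Q$, each with finitely many non-empty members, such that
\[
\sum_{i,g}|A^k_{i,g}\triangle A_{i,g}|\to0,\qquad\limsup_{k\to\infty}\sum_{i,g}\Per(A^k_{i,g},Q)\le\sum_{i,g}\Per(A_{i,g},Q).
\]
By lower semicontinuity, each $A^k_{i,g}$ converges strictly to $A_{i,g}$. Hence the traces $f^k_{i,g}$ of their characteristic functions converge in $L^1(\partial Q)$ to the corresponding traces $f_{i,g}$. These functions are non-negative and $\sum_{i,g}f^k_{i,g}=1=\sum_{i,g}f_{i,g}$, so Scheff\'e's lemma gives
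\[
\varepsilon_k\coloneqq\sum_{i,g}\|f^k_{i,g}-f_{i,g}\|_{L^1(\partial Q)}\to0 .
\]

The sets $E_i^k\coloneqq\bigcup_g(A^k_{i,g}-g)$ form a $G$-tiling, and $|E_i^k|\to|E_i|$. Their total perimeter away from the grid is $\sum_{i,g}\Per(A^k_{i,g},Q)$. On the grid it is at most $\varepsilon_k$, because the traces of each $E_i$ from the two sides of the grid coincide.
\end{proof}

\begin{remark}
The argument contains Hales' inequality on flat tori. Indeed, a network with $J<0$ has $\LL<c\,d(G)$. The identity and the lower bound in \eqref{eq:gap} then apply to its reduction and give $J\ge0$, a contradiction. By Lemma \ref{lem:approx}, every $G$-tiling therefore satisfies
\[
\frac12\sum_i\Per(E_i)\ge12^{1/4}\sum_i\min\{1,|E_i|\},
\]
whatever the areas of its cells.
\end{remark}

\begin{remark}
The threshold $\eta$ on $\sum_i|v_i-1|$ does not depend on $N$. A threshold on $\max_i|v_i-1|$ cannot have this property, by \cite[Remark 5.7]{NN}. We do not claim that the value of $\eta$, or the rate $1/N$ for $\delta(N)$, is optimal.
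\end{remark}

\end{document}
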